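# Local Conserved Quantities of Particle-Conserving Lattice Systems in Two and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study local conserved quantities of translation invariant, finite-range quantum Hamiltonians on $\mathbb Z^d$, $d\ge2$, which conserve the particle number and are otherwise arbitrary. We prove a lattice version of the Coleman–Mandula theorem: if the one-particle bands are at least two-dimensional, then a single higher conserved quantity forces the system to contain a free gas. Spin systems have too few states for this. Hence no $U(1)$-symmetric spin model with such bands has a higher conserved quantity, whatever its spin, range and multi-spin interactions. A system of fermions or bosons has one only if it is unitarily equivalent to a free system. For spin systems with an irreducible band structure and no strictly localized bound states we determine all local conserved quantities.

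*Key words:* local conserved quantities; non-integrability; quantum spin systems; Coleman–Mandula theorem

*2020 Mathematics Subject Classification:* 82B20; 81R12; 82B23

## 1 Introduction

A translation invariant Hamiltonian of finite range on $\mathbb Z^d$ has the form
$$H=\sum_{x\in\mathbb Z^d}T_x\,\hat h\,T_x^{-1},$$
where $T_x$ is the translation by $x$ and $\hat h$ is a self-adjoint operator acting on finitely many sites. A sum $Q=\sum_xT_x\,\hat q\,T_x^{-1}$, with $\hat q$ acting on finitely many sites, is called a *local conserved quantity* if
$$[H,Q]=0\qquad\text{on the torus }(\mathbb Z/L\mathbb Z)^d\text{ for all large }L.$$
Integrable chains such as the XXZ and Hubbard chains have infinitely many of them. It is a long-standing belief that interacting systems in dimension $d\ge 2$ are not integrable in this way. In this paper we establish this for Hamiltonians which conserve a particle number $N$ and whose particles can move in two independent directions. We assume nothing about the strength of the interactions, their finite range, or the number of sites they couple.

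The simplest case is the following. Put a spin $S$ at each site, let $H$ commute with the total $S^z$, and suppose that a single magnon can hop in two independent directions. Then every local conserved quantity commuting with $S^z$ agrees on one-magnon states with a linear combination of $1$, $N$ and $H$. Suppose also that $H$ has no band of bound states of strictly bounded size. Then all local conserved quantities are spanned by $1$, $N$, $H$ and at most one pair of $\mathfrak{su}(2)$ ladder operators.

Rigorous results on the absence of local conserved quantities begin with Shiraishi's work [10] on the XYZ chain in a field. For $d\ge2$ his method has been carried out for the spin-$\frac12$ XY and XYZ models [11], the quantum Ising model [1], the compass model [6] and the Hubbard model [5]. Hokkyo [7] gave a general sufficient test and applied it to further models. De Roeck, Hannani and Mehta [3] showed that the property spreads from one member of an analytic family to almost every member. These works treat particular interactions, or almost all interactions in a family. Our main theorem holds for every interaction. On the other hand it requires a conserved particle number, which several of the models just mentioned do not have.

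The principle that an additional conservation law excludes scattering is due to Coleman and Mandula [2] in relativistic field theory, and to Zakharov and Schulman [13] for classical wave systems. Lemma 3.1 is a variant of the classical determination of collision invariants (cf. [12] for lattices). The comparison of magnons with ideal bosons goes back to Dyson [4], who called the effect of the missing states the kinematical interaction. Our proof uses no scattering theory. We continue the momenta to complex values, construct an exact intertwiner with the free gas, show that it has no poles, and count states.

Section 2 fixes the notation and Section 3 treats free systems. The intertwiner is constructed in Section 4. We apply it to spins, fermions and bosons in Section 5. In Section 6 we determine all local conserved quantities under additional assumptions, and we indicate what remains open.

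## 2 Notation and preliminary results

Let $W=\bigoplus_{k\ge0}W_k$, where the $W_k$ are finite-dimensional Hilbert spaces with $\dim W_0=1$ and $\nu=\dim W_1\ge1$. We put a copy of $W$ at each site and let $N$ be the sum of the gradings. A site may be the unit cell of any periodic lattice. The system is called *even* if the copies are combined by the ordinary tensor product. It is called *odd* if $W_k$ has parity $k$ and the graded tensor product is used. The main examples are:

- (Spin): even, $W=\mathbb C^{2S_1+1}\otimes\dots\otimes\mathbb C^{2S_\nu+1}$ with $S_j\ge\frac12$, and $N$ is the sum of $S^z+S$ over all spins.
- (Boson): even, $W$ is the symmetric algebra of $\mathbb C^\nu$.
- (Fermion): odd, $W$ is the exterior algebra of $\mathbb C^\nu$.

We always assume $[\hat h,N]=0$. We call $Q$ *neutral* if $[\hat q,N]=0$, and until Section 6 all conserved quantities are neutral. After subtracting constants, $\hat h$ and $\hat q$ annihilate the vacuum.

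Fix an orthonormal basis of each $W_k$. A *configuration* $\sigma$ assigns a basis vector to each site, and it assigns the vacuum outside a finite set $\operatorname{supp}\sigma$. Let $\mathcal M_n$ be the space of finite linear combinations of configurations with $N=n$. The operators $H$ and $Q$ act on $\mathcal M_n$. They commute there, since each matrix element of the commutator can be computed on a large torus.

We identify $\mathcal M_1$ with the $\mathbb C^\nu$-valued Laurent polynomials in $z\in(\mathbb C^\times)^d$. Then $H$ and $Q$ become commuting matrices $h(z)$ and $q(z)$. Triangularize them simultaneously over the algebraic closure of $\mathbb C(z)$. The pairs $(\varepsilon,\rho)$ of corresponding diagonal entries are algebraic functions of $z$, and we call them the *bands*. Gradients and Hessians are taken with respect to $k=\log z$.

**Definition 2.1.** i) $H$ is *mobile* if the Hessian of every eigenvalue $\varepsilon$ of $h$ has rank at least $2$ at some point.

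ii) A conserved quantity $Q$ is *higher* if there is no band $(\varepsilon,\rho)$ satisfying $\rho=c\varepsilon+b$ with constants $b$, $c$.

**Lemma 2.2.** *Let $\nu=1$ and $h=\sum t_az^a$. If two vectors $a$ with $t_a\neq 0$ are linearly independent, then $H$ is mobile.*

*Proof.* The second exterior power of the Hessian is
$$\sum_{\{a,b\}}t_at_b\,z^{a+b}\,(a\wedge b)\otimes(a\wedge b).$$
Take a real linear form $\xi$ which is injective on $\mathbb Z^d$. Among the nonzero exponents of $h$, let $a$ maximize $\xi$. Among those not parallel to $a$, let $b$ maximize $\xi$. Every other independent pair has a smaller value of $\xi$ on its sum. Hence the coefficient of $z^{a+b}$ is not zero. ∎

The *free system* is (Boson) in the even case and (Fermion) in the odd case, with the same $W_1$. We denote its $n$-particle space by $\mathcal F_n$, and the second quantizations of $h$ and $q$ by $H_0$ and $Q_0$.

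We write $B(\sigma,\tau)$ for the matrix elements of a map $B$, and $\sigma'\sigma''$ for the product of two configurations with disjoint supports.

**Definition 2.3.** i) Let $B$ be a translation invariant linear map between the sectors $N\le n$ of two systems of the same parity, which preserves $N$ and the vacuum. It is *multiplicative of order $n$* if there is $r>0$ such that
$$B(\sigma'\sigma'',\tau'\tau'')=B(\sigma',\tau')\,B(\sigma'',\tau'')\tag{2.1}$$
whenever $\operatorname{supp}\sigma'\cup\operatorname{supp}\tau'$ and $\operatorname{supp}\sigma''\cup\operatorname{supp}\tau''$ are at distance greater than $r$. We allow coefficients in $\mathbb C[t]/(t^2)$.

ii) A translation invariant map between sectors $N=n$ is *connected* if its nonzero matrix elements form finitely many orbits under translations.

In the odd case the order of the factors in (2.1) is immaterial, since $B(\sigma',\tau')\neq0$ forces $\sigma'$ and $\tau'$ to have the same parity.

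**Lemma 2.4.** i) *The maps $1+tH$ and $1+tQ$ are multiplicative. So are products and adjoints of multiplicative maps.*

ii) *If two multiplicative maps of order $n$ agree for $N<n$, their difference on the sector $N=n$ is connected.*

iii) *A multiplicative map of order $n-1$ extends to one of order $n$. It remains multiplicative if a connected map is added on the sector $N=n$.*

iv) *For large $L$, a multiplicative map $B$ of order $n$ defines a map $B^L$ on the sectors $N\le n$ of the torus. This construction respects products and adjoints, and it takes $H$ to the Hamiltonian of the torus. The maps $B^L$ determine $B$.*

*Proof.* Join two sites of $\operatorname{supp}\sigma\cup\operatorname{supp}\tau$ if their distance is at most $r$. By (2.1), $B(\sigma,\tau)$ is the product of the matrix elements of the resulting components. It vanishes unless $\sigma$ and $\tau$ have the same number of particles in each component. In particular, if $B(\sigma,\tau)\ne0$, every site of either support is within distance $nr$ of the other support.

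i) If $r$ exceeds the range of $\hat h$, each translate of $\hat h$ meets at most one of the two groups in (2.1), and those meeting neither give zero. This proves the claim for $1+tH$, and likewise for $1+tQ$. The claim for adjoints is clear.

For a product $BC$, let the two groups be at distance greater than $(2n+1)r$. In $\sum_\pi B(\sigma,\pi)C(\pi,\tau)$ only configurations $\pi=\pi'\pi''$ occur in which $\pi'$ and $\pi''$ are within $nr$ of the respective groups. Then (2.1) applies to both factors, and the sum factorizes.

ii) If $\operatorname{supp}\sigma\cup\operatorname{supp}\tau$ has diameter greater than $2nr$, it has at least two components. Either both matrix elements vanish, or every component has fewer than $n$ particles. In both cases the matrix elements agree.

iii) On the sector $N=n$, define $B(\sigma,\tau)$ as the product over the components if there are at least two, and as zero otherwise. For the second claim, enlarge $r$.

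iv) Two configurations on the torus occupy at most $2n$ sites. Hence in each coordinate direction there is an empty slab of width at least $L/2n-1$. Cut the torus along such slabs and take the matrix element of $B$. By (2.1) it does not depend on the cuts. Intermediate configurations in a product stay away from the cuts, so products are respected. The other claims are clear. ∎

Put $A=\mathbb C[K_1^{\pm1},\dots,K_d^{\pm1}]$ and let $\mathbb K$ be its field of fractions. Letting $K^x$ act as $T_x$ makes $\mathcal M_n$, $n\ge1$, a free $A$-module, with one basis vector for each orbit of configurations.

The operators $H$, $Q$ and all multiplicative maps become matrices over $A$ with finitely many nonzero entries in each row and each column. Connected maps are the *finite* matrices over $A$, that is, those with finitely many nonzero entries. The adjoint is the transpose combined with the involution $(cK^x)^*=\bar cK^{-x}$. For $K$ in the unit torus $\mathbb T^d$, the numerical matrix $H(K)$ is the Hamiltonian at total momentum $K$.

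**Lemma 2.5.** *Let $\alpha$ and $\beta$ be endomorphisms of vector spaces $V$ and $V'$ over a field. If $\alpha\otimes1-1\otimes\beta$ is not injective on $V\otimes V'$, then a nonzero polynomial in $\alpha$ annihilates a nonzero vector of $V$.*

*Proof.* A nonzero element of the kernel is a map of finite rank from the dual of $V'$ to $V$. Its image is invariant under $\alpha$. Apply the Cayley–Hamilton theorem to this image. ∎

**Definition 2.6.** $H$ has a *caged cluster* of $n\ge2$ particles if there is $\ell$ such that, for every $K\in\mathbb T^d$, the matrix $H(K)$ of the sector $N=n$ has an eigenvector supported on configurations of diameter at most $\ell$.

Ordinary bound states have exponential tails and are not caged.

**Lemma 2.7.** *If a nonzero connected operator $B$ on $\mathcal M_n$, $n\ge2$, commutes with $H$, then $H$ has a caged cluster of $n$ particles.*

*Proof.* We have $B(K)\ne0$ on a dense subset of $\mathbb T^d$. The image of $B(K)$ is invariant under $H(K)$ and lies in a fixed finite-dimensional coordinate subspace. It contains a unit eigenvector, and by compactness we obtain one for every $K$. ∎

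## 3 Free systems

The assumption on the dimension is used only in this section.

**Lemma 3.1.** *Let $\varepsilon,\rho$ and $\varepsilon',\rho'$ be holomorphic functions on balls $U$ and $U'$ in $\mathbb C^d$, respectively. Suppose that the Hessians of $\varepsilon$ and $\varepsilon'$ have rank at least $2$ everywhere. Put $u=\nabla\varepsilon$, $v=\nabla\rho$, $u'=\nabla\varepsilon'$ and $v'=\nabla\rho'$. If*
$$\bigl(u(k)-u'(k')\bigr)\wedge\bigl(v(k)-v'(k')\bigr)=0\qquad\text{for all } k\in U,\ k'\in U',$$
*then $v-cu$ is constant for some $c\in\mathbb C$.*

*Proof.* We first show that $\delta=u(k)-u(l)$ and $\gamma=v(k)-v(l)$ are linearly dependent for all $k,l\in U$. Suppose that they are independent for some pair, and let $\Lambda$ be the line through $u(k)$ and $u(l)$. On a dense open subset of $U'$ we have $u'\notin\Lambda$. There
$$v'-v(k)=c_1\bigl(u'-u(k)\bigr),\qquad v'-v(l)=c_2\bigl(u'-u(l)\bigr)$$
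with scalars $c_1,c_2$. Subtraction gives $\gamma=(c_2-c_1)(u'-u(k))+c_2\delta$, so $c_1\ne c_2$. With $y=1/(c_2-c_1)$ and $x=-c_2y$ we get
$$u'=u(k)+x\delta+y\gamma,\qquad v'=v(k)-(x+1)\gamma-\frac{x(x+1)}y\,\delta .$$

Thus $u'(U')$ lies in a plane, and by the rank condition it contains an open subset of that plane. Moreover $v'$ is a rational function of $u'$ on the plane, with polar set $\Lambda$. The plane and this function do not depend on $k$ and $l$. Since $\delta$ and $\gamma$ stay independent when $k$ moves slightly, $u$ maps a neighbourhood of $k$ into $\Lambda$. This contradicts the rank condition.

Now fix $k,l$ with $u(k)\ne u(l)$ and write $v(k)-v(l)=c(u(k)-u(l))$. Let $u(m)$ be off the line through $u(k)$ and $u(l)$. By the first part, $v(m)-v(k)$ and $v(m)-v(l)$ are multiples of the independent vectors $u(m)-u(k)$ and $u(m)-u(l)$. Subtraction shows that both factors equal $c$. Such points $m$ are dense, and the lemma follows. ∎

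**Proposition 3.2.** *Suppose that $H$ is mobile and $n\ge2$.*

i) *Let $\mathfrak p$ be the zero ideal or a prime ideal of height one in $A$, and let $\kappa$ be the field of fractions of $A/\mathfrak p$. No nonzero polynomial in $H_0$ over $\kappa$ annihilates a nonzero vector of $\mathcal F_n\otimes_A\kappa$.*

ii) *If $Q$ is higher, no nonzero polynomial in $H_0$ and $Q_0$ over $\mathbb K$ annihilates a nonzero vector of $\mathcal F_n\otimes_A\mathbb K$.*

*Proof.* As a module over $A[H_0,Q_0]$, the space $\mathcal F_n$ is a direct summand of the space of $(\mathbb C^\nu)^{\otimes n}$-valued Laurent polynomials in $z_1,\dots,z_n\in(\mathbb C^\times)^d$. We may work in this larger space. There $K$ acts as the componentwise product $z_1\cdots z_n$. The operators $H_0$ and $Q_0$ act as matrices with joint eigenvalues
$$\sum_{i=1}^n\varepsilon_i(z_i),\qquad\sum_{i=1}^n\rho_i(z_i),$$
where each $(\varepsilon_i,\rho_i)$ is a band. Outside an algebraic hypersurface $Z\subset(\mathbb C^\times)^d$, all bands are locally holomorphic and all Hessians of the $\varepsilon$'s have rank at least $2$.

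i) Let $D$ be the zero set of $\mathfrak p$ and put $Y=\{z_1\cdots z_n\in D\}$. This variety is irreducible, and since $n\geq2$ it projects onto each factor. If the claim fails, we clear denominators and obtain $p\in A[E]$, nonzero modulo $\mathfrak p$, with $\det p(K,H_0)=0$ on $Y$.

Take a smooth point of $Y$ at which all $z_i\notin Z$ and $p(K,\cdot)\neq0$. Near this point,
$$p\Bigl(K,\sum\varepsilon_i(z_i)\Bigr)=0\quad\text{on }Y$$
for some choice of bands. Hence $\sum\varepsilon_i(z_i)$ is locally constant when $K$ is fixed. Varying $k_1$ and $k_2$ with $k_1+k_2$ fixed, we find $\nabla\varepsilon_1(z_1)=\nabla\varepsilon_2(z_2)$ on $Y$ near the point.

Now fix all variables except $z_2$. Then $z_2$ moves in a translate of $D$, which has dimension at least $d-1$, and $\nabla\varepsilon_2$ stays constant. So the Hessian of $\varepsilon_2$ has rank at most $1$, a contradiction.

ii) If the claim fails, we obtain in the same way a nonzero polynomial relation among $K$, $\sum\varepsilon_i(z_i)$ and $\sum\rho_i(z_i)$ on a product of small balls avoiding $Z$. The differentials of these $d+2$ functions are then dependent at every point. Evaluating them on the directions $(\eta,-\eta,0,\dots,0)$, we get
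$$\bigl(\nabla\varepsilon_1(z_1)-\nabla\varepsilon_2(z_2)\bigr)\wedge\bigl(\nabla\rho_1(z_1)-\nabla\rho_2(z_2)\bigr)=0 .$$
By Lemma 3.1, $\rho_1-c\varepsilon_1$ is an affine function of $k=\log z$. It is also an algebraic function of $z$, so it is constant. Thus $Q$ is not higher. ∎

## 4 Reduction to free systems

**Theorem 4.1.** *Suppose that $H$ is mobile and has a higher conserved quantity $Q$. Then there are maps $\Theta:\mathcal M_n\to\mathcal F_n$, $n\ge0$, which are multiplicative of every order and equal to the identity for $n\le1$, such that*
$$H_0\Theta=\Theta H,\qquad Q_0\Theta=\Theta Q,\qquad\Theta\Theta^*=1.\tag{4.1}$$

*Proof.* We use induction on $n$. Let $n\ge2$ and suppose that $\Theta$ has been constructed for $N<n$. Let $\Theta'$ be a multiplicative extension to $N=n$, as in Lemma 2.4 iii). For matrices on this sector put
$$a(X)=H_0X-XH,\qquad b(X)=Q_0X-XQ .$$
The operators $a$ and $b$ commute. The multiplicative maps $(1+tH_0)\Theta'$ and $\Theta'(1+tH)$ agree for $N<n$. Hence $F=a(\Theta')$ is connected by Lemma 2.4 ii). So is $G=b(\Theta')$, and
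$$b(F)=a(G).\tag{4.2}$$
We will find a connected map $X$ with $a(X)=F$.

*Step 1: a solution modulo bound states.* Let $\mathsf F=\mathcal F_n\otimes_A\mathbb K$. Let $\mathsf M$ be the space of finitely supported row vectors over $\mathbb K$ indexed by the basis of $\mathcal M_n$, with $H$ and $Q$ acting from the right. The finite matrices over $\mathbb K$ form the space $\mathsf F\otimes_{\mathbb K}\mathsf M$.

Let $\mathsf T\subset\mathsf M$ consist of the rows annihilated by some nonzero polynomial in $H$. It is invariant under $H$ and $Q$. Put $\overline{\mathsf M}=\mathsf M/\mathsf T$.

Let an indeterminate $E$ act on $\mathsf F$ by $H_0$ and on $\overline{\mathsf M}$ by $H$. The cokernel of $a$ on $\mathsf F\otimes_{\mathbb K}\overline{\mathsf M}$ is
$$\mathsf C=\mathsf F\otimes_{\mathbb K[E]}\overline{\mathsf M}.$$
Both factors are torsion free over the principal ideal domain $\mathbb K[E]$: the first by Proposition 3.2 i) and the second by construction. They are therefore flat, and so is $\mathsf C$. Hence $\mathsf C$ embeds in
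$$\bigl(\mathsf F\otimes_{\mathbb K[E]}\mathbb K(E)\bigr)\otimes_{\mathbb K(E)}\bigl(\overline{\mathsf M}\otimes_{\mathbb K[E]}\mathbb K(E)\bigr).$$

On this space $b$ acts as $Q_0\otimes1-1\otimes Q$. If it were not injective, Lemma 2.5 and clearing denominators would give a nonzero polynomial in $H_0$ and $Q_0$ annihilating a nonzero vector of $\mathsf F$. This is excluded by Proposition 3.2 ii). So $b$ is injective on $\mathsf C$.

By (4.2), $b$ annihilates the class of $F$ in $\mathsf C$. This class is therefore zero, which means that
$$F=a(X_1)+F_1,\qquad X_1\in\mathsf F\otimes\mathsf M,\quad F_1\in\mathsf F\otimes\mathsf T .$$

*Step 2: removal of the bound states.* The rows of $F_1$ lie in a finite-dimensional $H$-invariant subspace $\mathsf T_1\subset\mathsf T$. The Hermitian form $\sum_if_ig_i^*$ on $\mathsf M$ is anisotropic, because $ff^*=|f|^2$ on $\mathbb T^d$. Hence the orthogonal projection $\Pi$ onto $\mathsf T_1$ is defined, and it is a finite self-adjoint matrix over $\mathbb K$.

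The invariance of $\mathsf T_1$ gives $\Pi H=\Pi H\Pi$. Taking adjoints, we see that $\Pi$ commutes with $H$. Therefore
$$a\bigl((\Theta'-X_1)(1-\Pi)\bigr)=F_1(1-\Pi)=0 .$$
Put $X=X_1+(\Theta'-X_1)\Pi$. This is a finite matrix over $\mathbb K$, since each column of $\Theta'$ has finitely many nonzero entries. It satisfies $a(X)=F$.

*Step 3: absence of poles.* Suppose that an irreducible element $f\in A$ occurs in the denominator of an entry of $X$, and let $j\ge1$ be the highest power which occurs. Reduce $f^jX$ modulo $f$. We obtain a nonzero finite matrix $\bar X$ over the field of fractions of $A/(f)$.

The entries of $F$ are in $A$, so $H_0\bar X=\bar XH$. By Lemma 2.5 this contradicts Proposition 3.2 i). Since $A$ is a unique factorization domain, all entries of $X$ belong to $A$, that is, $X$ is connected.

*Step 4: the identities (4.1).* Put $\Theta=\Theta'-X$ on $\mathcal M_n$. It is multiplicative by Lemma 2.4 iii), and $H_0\Theta=\Theta H$.

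By the induction hypothesis and Lemma 2.4 ii), the maps $b(\Theta)$ and $\Theta\Theta^*-1$ are connected. The first is annihilated by $a$, and the second commutes with $H_0$. Both vanish by Lemma 2.5 and Proposition 3.2 i). ∎

## 5 Spins, fermions and bosons

Put $P(s)=\sum_ks^k\dim W_k$. Let $P_0$ be the same series for the free system, so that $P_0=(1-s)^{-\nu}$ in the even case and $P_0=(1+s)^\nu$ in the odd case.

**Proposition 5.1.** *Suppose that $H$ is mobile and has a higher conserved quantity.*

i) *If $P=P_0$, then $\Theta$ is unitary on every sector.*

ii) *If $P\ne P_0$, write $P/P_0=1+ms^n+O(s^{n+1})$ with $m\ne0$. Then $m>0$, and $H$ has a caged cluster of $n$ particles.*

*Proof.* On the torus, the dimension of the sector $N=j$ is the coefficient of $s^j$ in $P(s)^{L^d}$. For large $L$, Lemma 2.4 iv) and (4.1) give $\Theta^L(\Theta^L)^*=1$ on this sector. So $\Theta^L$ is onto, and it is unitary if the two dimensions agree. This proves i).

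In case ii) we have $n\ge2$. The dimensions agree for $j<n$, so $\Theta^*\Theta=1$ for $N<n$. For $j=n$, the dimension for the given system minus that for the free system is $mL^d$. Hence $m>0$ and $\Theta^*\Theta\ne1$ on $\mathcal M_n$. The operator $1-\Theta^*\Theta$ is connected by Lemma 2.4 ii) and commutes with $H$. Lemma 2.7 now applies. ∎

**Theorem 5.2 (Spins).** *A mobile Hamiltonian of type (Spin) has no higher conserved quantity. The same holds for every mobile even system with $\dim W<\infty$ and without caged clusters.*

*Proof.* For (Spin) we have $P/P_0=\prod_j(1-s^{2S_j+1})$, so $m<0$. For any even system with $\dim W<\infty$, the polynomial $P$ differs from $P_0$. Both claims follow from Proposition 5.1 ii). ∎

**Theorem 5.3 (Fermions and bosons).** *Let $H$ be a mobile Hamiltonian of type (Fermion) or (Boson) with a higher conserved quantity. Then $H=\Theta^*H_0\Theta$, where $\Theta$ is unitary, multiplicative and equal to the identity on one-particle states. In particular, for each $n$ and all large $L$, the $n$-particle spectrum of $H$ on the torus is exactly that of the free gas.*

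*Proof.* This is Proposition 5.1 i) together with Lemma 2.4 iv). ∎

**Remark 5.4.** i) For spin $\frac12$ the proof of Theorem 5.2 uses only the sectors $N\le2$. For spin $S$ it uses the sectors $N\le2S+1$.

ii) For (Fermion) and (Boson), suppose that $H$ is mobile and $H-H_0$ is nonzero and semidefinite on two-particle states. Then $H$ and $H_0$ have different traces on the two-particle sector of a large torus. Hence there is no higher conserved quantity, whatever the many-body terms are.

iii) The case of Theorem 5.3 does occur with $H\ne H_0$. For $\nu=1$, let $n_x$ be the occupation number at $x$ and let $e\ne0$. Conjugating $H_0$ by $\exp\bigl(i\theta\sum_xn_xn_{x+e}\bigr)$ gives a Hamiltonian with correlated hopping and infinitely many local conserved quantities.

iv) Mobility cannot be dropped, as an array of decoupled XXZ chains shows.

## 6 A classification

We now also admit conserved quantities which do not commute with $N$. Two local sums are identified if they agree on all large tori.

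**Theorem 6.1.** *Let the system be even with $\dim W<\infty$. Suppose that $H$ is mobile and that $\det(E-h(z))$ is irreducible over $\mathbb C(z)$; the latter is automatic if $\nu=1$.*

i) *For (Spin), every neutral local conserved quantity agrees on $\mathcal M_1$ with a linear combination of $1$, $N$ and $H$.*

ii) *If $H$ has no caged cluster, the neutral local conserved quantities are spanned by $1$, $N$ and $H$. All local conserved quantities are spanned by these and at most one pair $R$, $R^*$, which generates a Lie algebra $\mathfrak{sl}_2$.*

*Proof.* Let $Q$ be neutral and normalized as in Section 2. By irreducibility, $h$ has distinct eigenvalues. So $q=g(h)$ with $g\in\mathbb C(z)[E]$, and the bands are $(\varepsilon,g(\varepsilon))$.

In both cases Theorem 5.2 gives a band with $g(\varepsilon)=c\varepsilon+b$. Then the characteristic polynomial divides $g(E)-cE-b$, and $q=ch+b$. This proves i).

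In case ii) put $Q'=Q-cH-bN$. If $Q'$ vanishes for $N<n$ with $n\ge2$, then it is connected on $\mathcal M_n$, by Lemma 2.4 ii) applied to $1+tQ'$ and $1$. So it vanishes there by Lemma 2.7. Thus $Q'=0$ on every $\mathcal M_n$.

To pass to tori, use the basis of $\operatorname{End}W$ consisting of the identity and all matrix units other than the vacuum projection. Expand $Q'$ in tensor products of these. A product of minimal support with a nonzero coefficient would give a nonzero matrix element on some $\mathcal M_n$. Hence all coefficients vanish and $Q'=0$.

It remains to treat non-neutral quantities. For traceless local sums put
$$\langle B,C\rangle=L^{-d}\operatorname{tr}(B^*C),$$
with the normalized trace on a large torus. This is independent of $L$ and positive definite, and
$$\langle[B,C],C'\rangle=\langle C,[B^*,C']\rangle .$$

The traceless local conserved quantities orthogonal to the traceless part of $H$ form a Lie algebra $\mathfrak g$ closed under adjoints. It is the orthogonal sum of the eigenspaces $\mathfrak g_\gamma$, $\gamma\in\mathbb Z$, of $\operatorname{ad}N$. By what we have proved, $\mathfrak g_0$ is spanned by one element $N'=N-\lambda H-\mu$ with real $\lambda$, $\mu$. We have $\operatorname{ad}N'=\operatorname{ad}N$ on $\mathfrak g$.

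Suppose $\mathfrak g\neq\mathfrak g_0$. Take $0\ne R\in\mathfrak g_\gamma$ with $\gamma>0$ minimal. Then $[R,R^*]=c'N'$, and
$$c'\|N'\|^2=\langle[R^*,N'],R^*\rangle=\gamma\|R^*\|^2 .$$
So $c'>0$, and $R$, $R^*$, $N'$ span $\mathfrak{sl}_2$.

Suppose there is $0\ne R'\in\mathfrak g_{\gamma'}$ orthogonal to $R$, with $\gamma'>0$, and choose $\gamma'$ minimal. Since $0\le\gamma'-\gamma<\gamma'$, the element $[R^*,R']$ is a multiple of $N'$ or of $R$. But
$$\langle N',[R^*,R']\rangle=-\gamma\langle R,R'\rangle=0,\qquad\langle R,[R^*,R']\rangle=\langle[R,R],R'\rangle=0 .$$
Hence $[R^*,R']=0$, and
$$\|[R,R']\|^2=\langle R',[[R^*,R],R']\rangle=-c'\gamma'\|R'\|^2<0 .$$
This is impossible. Taking adjoints to treat negative $\gamma'$, we conclude that $\mathfrak g$ is spanned by $R$, $R^*$ and $N'$. ∎

The pair $R$, $R^*$ occurs in the Heisenberg model. For the following class all assumptions can be checked.

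**Corollary 6.2.** *Let $d\ge2$, put a spin $S$ at each site of $\mathbb Z^d$, and let*
$$H=\sum_x\sum_{a\ne0}J(a)\,S^+_{x+a}S^-_x+V,\qquad J(-a)=\overline{J(a)} .$$
*Suppose that the support of $J$ is finite and generates $\mathbb Z^d$. Let $V$ be any real translation invariant finite-range interaction of the operators $S^z_x$. Then the conclusion of Theorem 6.1 ii) holds, even for conserved quantities which are invariant only under a sublattice $M\mathbb Z^d$.*

*Proof.* Lemma 2.2 shows that $H$ is mobile. For a cell of $M^d$ sites, the eigenvalues of the one-particle matrix are the functions $\varepsilon(\omega z)$, where the components of $\omega$ are $M$-th roots of unity. They are conjugate over the field generated by the $M$-th powers of the components of $z$. They are distinct because the support of $J$ generates $\mathbb Z^d$. Hence the characteristic polynomial is irreducible, and $H$ is still mobile.

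An eigenvector for the large cell splits into eigenvectors with definite momenta for $\mathbb Z^d$. So it suffices to show, for each $n\ge2$, that $H(K)$ has no finitely supported eigenvector for $K$ outside a closed nowhere dense set.

Suppose that $\psi$ is such an eigenvector, regarded as a Bloch function on all configurations. Take a real linear form $\xi$ injective on $\mathbb Z^d$, and let $a$ maximize $\xi$ on the support of $J$. For a configuration $\sigma$ with particle positions $x_1,\dots,x_n$ and barycentre $\bar x$, put
$$w(\sigma)=\max_i\xi(x_i-\bar x).$$
Choose $\sigma$ in the support of $\psi$ with maximal $w$. Form $\sigma'$ by moving one particle with maximal $\xi(x_i)$ by $a$. Then $w(\sigma')=w(\sigma)+(1-1/n)\xi(a)$, so $\psi(\sigma')=0$.

Moving particle $j$ by $a'$ changes $\xi(x_i-\bar x)$ by $(\delta_{ij}-1/n)\xi(a')$. Hence, for $n\ge3$, the only configuration in the support of $\psi$ from which one hop leads to $\sigma'$ is $\sigma$. The eigenvalue equation at $\sigma'$ then gives $\psi(\sigma)=0$, a contradiction.

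For $n=2$ there is one more such configuration, namely $T_a\sigma$. The equation becomes $(c_1+c_2K^{-a})\psi(\sigma)=0$, where $c_1$ and $c_2$ are nonzero matrix elements taken from a finite list. This confines $K$ to finitely many hypersurfaces. ∎

**Example 6.3.** The assumption on caged clusters in Theorem 6.1 ii) is necessary. Take spins $\frac12$ on $\mathbb Z^d$, $d\ge2$, and allow a hop between neighbouring sites only when all other neighbours of both sites are empty. This Hamiltonian is mobile. A particle with an occupied neighbour never moves, and no particle moves next to another. Hence
$$\sum_x\prod_{y\in\Gamma+x}n_y$$
is conserved for every finite connected set $\Gamma$ with at least two sites. These quantities vanish on one-particle states, in agreement with Theorem 6.1 i).

**Remark 6.4.** i) If $\det(E-h(z))$ is reducible, Theorem 5.2 says that each neutral conserved quantity satisfies $\rho=c\varepsilon+b$ on at least one band. We have not shown that this holds on every band.

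ii) Our proof uses the conservation of $N$ and the finite range of $Q$ in an essential way. It does not treat quasi-local conserved quantities, or Hamiltonians without a $U(1)$ symmetry.

## References

[1] Chiba Y., Proof of absence of local conserved quantities in two- and higher-dimensional quantum Ising models, *Phys. Rev. B* **111** (2025), 195130.

[2] Coleman S., Mandula J., All possible symmetries of the S matrix, *Phys. Rev.* **159** (1967), 1251–1256.

[3] De Roeck W., Hannani A., Mehta R., Typicality of non-integrability in spin systems, arXiv:2612.44921.

[4] Dyson F.J., General theory of spin-wave interactions, *Phys. Rev.* **102** (1956), 1217–1230.

[5] Futami M., Absence of nontrivial local conserved quantities in the Hubbard model on the two or higher dimensional hypercubic lattice, *J. Stat. Phys.* **193** (2026), 107, arXiv:2507.20106.

[6] Futami M., Tasaki H., Absence of nontrivial local conserved quantities in the quantum compass model on the square lattice, *J. Math. Phys.* **66** (2025), 111901.

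[7] Hokkyo A., Rigorous test for quantum integrability and nonintegrability, arXiv:2501.18400.

[10] Shiraishi N., Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field, *Europhys. Lett.* **128** (2019), 17002, arXiv:1803.02637.

[11] Shiraishi N., Tasaki H., The $S=\frac12$ XY and XYZ models on the two or higher dimensional hypercubic lattice do not possess nontrivial local conserved quantities, arXiv:2412.18504.

[12] Spohn H., Collisional invariants for the phonon Boltzmann equation, *J. Stat. Phys.* **124** (2006), 1131–1135.

[13] Zakharov V.E., Schulman E.I., On additional motion invariants of classical Hamiltonian wave systems, *Phys. D* **29** (1988), 283–320.
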